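\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Buser--Sarnak problem in dimension three]{The Buser--Sarnak problem in dimension three\\ and the optimal three-mode GKP code}
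\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest systole of a principally polarized complex abelian threefold, a question going back to Buser--Sarnak and Conway--Sloane in 1994. Its square is $1+1/\sqrt3$, and it is attained only by the Jacobian of the Picard curve $y^3=x^4-1$. More generally, we prove that the period lattice of this curve is the unique densest six-dimensional lattice isometric to its dual. The proof uses Barnes's list of the seven perfect forms in six variables and involves no computer calculation. For quantum error correction, this identifies the Gottesman--Kitaev--Preskill code of largest distance among those of type $(d,d,d)$. We also prove that, for every sufficiently small noise variance, this code has strictly smaller failure probability than every other code of its type.
\end{abstract}

\maketitle

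\section{Introduction}

\subsection{Overview}

A principally polarized complex abelian variety $(X=V/\Lambda,L)$ carries a flat metric of volume one. Its \emph{Buser--Sarnak invariant}
\[
m(X,L)\coloneqq\min\{|\lambda|^2:\lambda\in\Lambda\setminus\{0\}\}
\]
is the square of its systole. Buser and Sarnak \cite{BS} initiated the study of the maximum $\delta_g$ of this invariant in complex dimension $g$. Finding $\delta_g$ is the sphere packing problem for symplectic lattices in $\R^{2g}$.

The same problem arises in quantum error correction. The codes of Gottesman--Kitaev--Preskill \cite{GKP}, or GKP codes, are built from symplectically integral lattices \cite{HP}, and Mayrand and Royer \cite{MR} have developed their correspondence with polarized abelian varieties. They ask which variety of a given type has the largest code distance, and which has the largest probability of correcting Gaussian noise \cite[Problems 1.7 and 1.5]{MR}. In type $(d,\ldots,d)$, the first question is that of Buser and Sarnak.

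The value of $\delta_g$ is known for $g=1,2,4,12$. In these cases the densest of all lattices in $\R^{2g}$, namely $A_2$, $D_4$, $E_8$, or the Leech lattice, happens to be symplectic \cite{BS,SPLAG,CK}. For $g=3$ the densest lattice is $E_6$, which is not similar to its dual, so Hermite's constant does not give the answer.

Buser and Sarnak proposed the Jacobian of the Klein quartic, for which $m=4/\sqrt7\approx1.512$; this conjecture is recalled in \cite{MR}. Conway and Sloane \cite{CS94} found a denser symplectic lattice $M(E_6)$, of minimum $1+1/\sqrt3$. It is the period lattice of the Picard curve \cite{Quine} and is locally optimal; see \cite{Bavard,Berge}. In the other direction, Poor and Yuen \cite{PY} computed the Berg\'e--Martinet constant in dimension six, which is an upper bound for $\delta_3$. To our knowledge, the best bounds so far were
\[
1.577\approx1+\frac1{\sqrt3}\le\delta_3\le\sqrt{\frac83}\approx1.633.
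\]

The first goal of this paper is to prove that the lower bound is the true value and that the maximizer is unique. The second goal is to show that the same threefold solves the error correction problem exactly when the noise is small.

\subsection{Summary of results}

Throughout, $C_0$ is the smooth plane quartic with affine equation $y^3=x^4-1$, and $(X_0,L_0)$ is its Jacobian.

\subsubsection{The largest systole}

\begin{theorem}[Theorem \ref{thm:ppav}]
Every principally polarized complex abelian threefold satisfies
\[
m(X,L)\le1+\frac1{\sqrt3},
\]
with equality if and only if $(X,L)\cong(X_0,L_0)$.
\end{theorem}

In particular, every compact Riemann surface of genus $3$ has a nonzero harmonic $1$-form $\theta$ with integral periods and $\int\theta\wedge*\theta\le1+1/\sqrt3$. The inequality can be made strict unless the surface is $C_0$.

\subsubsection{Isodual lattices}

A lattice is \emph{isodual} if it is isometric to its dual. Symplectic lattices are isodual, and our upper bound uses nothing more.

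\begin{theorem}[Theorem \ref{thm:isodual}]
Every isodual lattice in $\R^6$ has a nonzero vector of squared length at most $1+1/\sqrt3$. Up to isometry, $M(E_6)$ is the only one with no shorter nonzero vector.
\end{theorem}

Conway and Sloane \cite{CS94} solved the corresponding problem in dimension three. For recent work on lattices that are self-dual for an even split symmetric form, see \cite{Mehra}.

\subsubsection{The optimal three-mode code}

Let $D=\diag(d,d,d)$ with $d\ge2$, and let $\mathcal A_D$ be the moduli space of polarized abelian threefolds of type $D$. Its points give the GKP codes that encode $\C^d\otimes\C^d\otimes\C^d$ in three modes with this type. We write $\ell$ for the distance of a code and $\mathscr R_\sigma$ for its robustness, that is, its optimal probability of correcting a Gaussian displacement of variance $\sigma^2$.

\begin{theorem}[Corollary \ref{cor:distance} and Theorem \ref{thm:robust}]
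The maximum of $\ell^2$ on $\mathcal A_D$ is $(1+1/\sqrt3)/d$, and it is attained only at $(X_0,L_0^d)$. There is $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$, the same point is the unique global maximizer of $\mathscr R_\sigma$ on $\mathcal A_D$.
\end{theorem}

We do not compute $\sigma_0$, and we do not treat large noise or other polarization types.

\subsubsection{The method}

A Gram matrix of minimum one dominates a convex combination of perfect forms. Lower bounds for the trace pairing of two Gram matrices therefore reduce to pairs of perfect forms. This idea is due to Barnes--Cohn \cite{BC} and also underlies \cite{PY}. In dimension six the least pairing is $9/4$, which gives the bound $\sqrt{8/3}$.

We use the gap above this least value. The pairing equals $9/4$ only for a form of type $E_6$ and its own dual, and is otherwise at least $5/2$. As a result, an isodual lattice at least as dense as $M(E_6)$ puts more than $15/16$ of its weight on one such dual pair. The geometry of the $27$ minimal weights of $E_6$ determines this pair, and the isoduality equation then forces the remaining weight to be zero.

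\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the classical facts that we use, and Section \ref{sec:lattice} constructs $M(E_6)$. Section \ref{sec:pairing} proves the gap for the trace pairing. The isodual problem is solved in Section \ref{sec:isodual}, and the extremal threefold is identified in Section \ref{sec:ppav}. Section \ref{sec:robust} treats robustness.

\subsection{Notation and conventions}

We identify a symmetric matrix $P$ with the quadratic form $P[v]\coloneqq v^TPv$, and write $P\succeq P'$ if $P-P'$ is positive semidefinite. The \defn{minimum} of $P$ is the least value of $P[v]$ on nonzero integer vectors. The minimum of a lattice is that of its Gram matrix, so it is a squared length. We set
\[
m_0\coloneqq1+\frac1{\sqrt3},\qquad u_0\coloneqq\frac1{m_0}=\frac{3-\sqrt3}2.
\]

\section{Mathematical preliminaries: isodual lattices, perfect forms, and $E_6$}\label{sec:prelim}

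This section fixes normalizations and states the known results on which the proof depends. General references are \cite{SPLAG,Schurmann,BL}.

\subsection{Isodual and symplectic lattices}

A lattice with Gram matrix $Q$ is isodual if and only if
\begin{equation}\label{eq:isodual}
Q^{-1}=UQU^T\qquad\text{for some }U\in\GL_n(\Z).
\end{equation}
Let $(V/\Lambda,L)$ be principally polarized, with complex structure $J$ and inner product $\ip{\cdot,\cdot}$. The alternating form $E(v,w)=\ip{v,Jw}$ is unimodular on $\Lambda$, and its matrix in a basis of $\Lambda$ is $QJ$. Hence \eqref{eq:isodual} holds with $U=(QJ)^{-1}$, and in this case
\begin{equation}\label{eq:J}
J=-UQ.
\end{equation}

\subsection{Perfect forms}

Let $\mathcal R$ be the set of symmetric $6\times6$ matrices $P$ with $P[v]\ge1$ for all $v\in\Z^6\setminus\{0\}$. This is the \defn{Ryshkov polyhedron}. It is a locally finite polyhedron consisting of positive definite matrices \cite[Chapter 3]{Schurmann}. Its vertices are the \defn{perfect forms}, namely the forms of minimum $1$ that are determined by their minimal vectors. For us, perfect forms always have minimum $1$.

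\begin{lemma}\label{lem:decomp}
For every $R\in\mathcal R$ there is a finite convex combination of perfect forms with $R\succeq\sum_Pw_PP$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the smallest face containing $R$. If $R$ is not a vertex, choose a nonzero direction $H$ along this face. If $H$ is indefinite, the line $R+\R H$ leaves $\mathcal R$ in both directions, so $R$ is a convex combination of two points in smaller faces. Otherwise we may assume that $H\succeq0$. Then the ray $R-\R_{\ge0}H$ leaves $\mathcal R$ at a point $R'$ of a smaller face, and $R\succeq R'$.
\end{proof}

An integral symmetric matrix is \defn{even} if its diagonal entries are even.

\begin{theorem}[Barnes \cite{Barnes}; see also \cite{CS88}]\label{thm:barnes}
There are seven $\GL_6(\Z)$-classes of perfect forms $P$. For each of them $4P$ is even, and its determinant is as follows:
\[
\begin{array}{c|ccccccc}
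\text{type} & E_6 & E_6^* & D_6 & A_{6,2} & A_6^{(2)} & A_{6,1} & A_6\\
\hline
\det(4P) & 192 & 243 & 256 & 324 & 343 & 351 & 448
\end{array}
\]
For the root lattices $E_6$, $D_6$, and $A_6$, the matrix $2P$ is already even.
\end{theorem}

\subsection{The lattices $E_6$ and $E_6^*$}\label{sec:E6}

The lattice $E_6$ is even, has determinant $3$, and has $36$ pairs of roots $\pm r$ of squared length $2$. Its dual has $27$ pairs of minimal vectors, of squared length $4/3$. All other nonzero vectors of $E_6^*$ have squared length at least $2$. If $A$ is a Gram matrix of $E_6$, the corresponding perfect forms are $\frac12A$ and $\frac34A^{-1}$. Thus $P\mapsto\frac38P^{-1}$ exchanges the types $E_6$ and $E_6^*$.

Let $\mathcal W$ be the set of the $27$ minimal vectors in one nontrivial coset of $E_6$ in $E_6^*$. Distinct elements of $\mathcal W$ have inner product $1/3$ or $-2/3$. A \defn{tritangent triple} consists of three elements of $\mathcal W$ with sum zero. The Weyl group permutes these triples transitively.

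The basic invariants of the Weyl group have degrees $2,5,6,8,9,12$. Consequently, for all $v$,
\begin{equation}\label{eq:moments}
\sum_{\pm r}\ip{r,v}^2=12|v|^2,\qquad
\sum_{y\in\mathcal W}\ip{y,v}^2=6|v|^2,\qquad
\sum_{y\in\mathcal W}\ip{y,v}=\sum_{y\in\mathcal W}\ip{y,v}^3=0,
\end{equation}
where the first sum has one term for each pair of roots.

\section{The lattice of Conway and Sloane}\label{sec:lattice}

We give a model of $M(E_6)$ in which the symplectic structure is visible. The results of this section are not new (see \cite{CS94,Quine,Bavard}), but we include their short proofs.

Let $\mathcal O\subset\mathbb H$ be the Hurwitz order, let $\varpi=(-1+i+j+k)/2$, and let $\omega=e^{2\pi i/3}$. Both $\mathcal O/(1+i)\mathcal O$ and $\Z[\omega]/2\Z[\omega]$ are fields with four elements. We identify them with $\F_4$ so that $\varpi$ corresponds to $\omega$. Let $V=\mathbb H\oplus\C$, with complex structure given by left multiplication by $i$ and with
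\[
|(q,z)|^2\coloneqq|q|^2+\frac{|z|^2}{\sqrt3}.
\]
Define
\[
\Lambda_0\coloneqq\{(q,z)\in\mathcal O\oplus\Z[\omega]: q\text{ and }z\text{ have the same class in }\F_4\}.
\]

\begin{proposition}\label{prop:lattice}
The form $E(v,w)=\ip{v,iw}$ is a principal polarization of $V/\Lambda_0$. The lattice $\Lambda_0$ has minimum $m_0$ and $48$ minimal vectors.
\end{proposition}

\begin{proof}
Let $v=(q,z)$ and $v'=(q',z')$ be in $\Lambda_0$, with classes $c,c'\in\F_4$. Then
\[
2\ip{iv,v'}=2\Re(iq\bar q')-\frac2{\sqrt3}\Im(z\bar z').
\]
Both terms are integers, and both reduce modulo $2$ to the trace of $c\,\overline{c'}\in\F_4$, since $i$ has class $1$. Thus $E$ is integral on $\Lambda_0$. The lattices $\mathcal O$ and $\Z[\omega]$ each have covolume $1/2$ in our metric, and $\Lambda_0$ has index $4$ in their sum. Hence $E$ is unimodular.

A nonzero vector of class $0$ has squared length at least $\min(2,4/\sqrt3)=2$. A vector of nonzero class has squared length at least $m_0$, with equality exactly when $q$ and $z$ are units. There are $24$ choices for $q$, and then $2$ for $z$.
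\end{proof}

Let $\mathcal M$ be the set of minimal vectors of $\Lambda_0$, and let $G$ be the group generated by
\[
(q,z)\longmapsto(iq,z)\qquad\text{and}\qquad(q,z)\longmapsto(q\varpi,\omega z).
\]
These maps are complex-linear isometries preserving $\Lambda_0$. Let $\mathfrak p$ be the space of symmetric operators on $V$ that anticommute with $i$. The inner products $\ip{e^H\cdot,\cdot}$, for $H\in\mathfrak p$, are exactly those compatible with $E$. We write $H[v]=\ip{Hv,v}$.

\begin{proposition}\label{prop:local}
The group $G$ fixes no nonzero element of $\mathfrak p$. If $H\in\mathfrak p$ satisfies $H[\mu]=0$ for all $\mu\in\mathcal M$, then $H=0$. Consequently, there is $c>0$ such that
\[
\min_{\mu\in\mathcal M}H[\mu]\le-c\|H\|\qquad\text{for all }H\in\mathfrak p.
\]
\end{proposition}

\begin{proof}
We can write uniquely $H[(q,z)]=\Re(a(q)+b(q)z+\kappa z^2)$, where $a$ is complex quadratic, $b$ is complex linear, and $\kappa\in\C$. The first generator of $G$ multiplies $a$ by $-1$ and $b$ by $i$. The second multiplies $\kappa$ by $\omega^2$. This proves the first claim.

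If $(q,z)\in\mathcal M$, then $(q,\pm z)$ and $(iq,\pm z)$ are all in $\mathcal M$. The vanishing of $H$ on these vectors gives $b(q)=0$, $\Re(\kappa z^2)=0$, and $\Re a(q)=0$. Hence $b=0$ and $\kappa=0$. The $24$ units of $\mathcal O$ are the minimal vectors of a perfect lattice, similar to $D_4$, so $a=0$ as well.

Finally, the linear form $H\mapsto\sum_\mu H[\mu]$ is $G$-invariant, hence zero. Every nonzero $H$ is therefore negative on some $\mu$, and the estimate follows by compactness of the unit sphere.
\end{proof}

\section{The trace pairing of perfect forms}\label{sec:pairing}

This section contains the arithmetic part of the argument. We first show that the least value of the trace pairing is followed by a gap.

\begin{proposition}\label{prop:gap}
Let $P$ and $P'$ be perfect forms in six variables. Then $\tr(PP')\ge5/2$, unless one has type $E_6$, the other has type $E_6^*$, and $P'=\frac38P^{-1}$. In that case $\tr(PP')=9/4$.
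\end{proposition}

\begin{proof}
Set $n\coloneqq16\tr(PP')$ and $\Pi\coloneqq\det(4P)\det(4P')$. We must show that $n\ge40$ outside the exceptional case. The trace of the product of an even matrix and an integral symmetric matrix is even, so $n$ is even. The eigenvalues of $PP'$ are positive, so the inequality of arithmetic and geometric means gives
\[
n\ge6\,\Pi^{1/6},
\]
with equality only if $PP'$ is scalar. We now apply Theorem \ref{thm:barnes} in four cases.

Suppose that both forms have type $E_6$. Then $8\mid n$ and $n\ge6\cdot192^{1/3}>32$, so $n\ge40$.

Suppose that at least one form has type $E_6$ or $D_6$, but that they are not both of type $E_6$. Then $4\mid n$ and $\Pi\ge192\cdot243=6^6$. Hence either $n\ge40$, or $n=36$, the types are $E_6$ and $E_6^*$, and $PP'=\frac38I$.

Suppose that neither form has type $E_6$ or $D_6$, and that they are not both of type $E_6^*$. Then $\Pi\ge243\cdot324>(19/3)^6$. Thus $n>38$, and so $n\ge40$.

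Finally, suppose that both forms have type $E_6^*$. Write $P=\frac34A^{-1}$, where $A$ is a Gram matrix of $E_6$. By \eqref{eq:moments}, we have $P=\frac1{16}\sum rr^T$, summed over the $36$ pairs of roots $\pm r\in\Z^6$ of $A$. The form $P'$ takes the value $1$ on only $27$ pairs of integer vectors, and its other nonzero values are at least $3/2$. Therefore
\[
n=\sum_{\pm r}P'[r]\ge27+9\cdot\tfrac32>40.\qedhere
\]
\end{proof}

We also need to know when two forms of type $E_6$ have pairing exactly $5/2$.

\begin{proposition}\label{prop:E6pair}
Let $A$ and $A'$ be Gram matrices of $E_6$, and set $N\coloneqq A'A$. Give $\R^6$ the inner product $A$, so that $\Z^6=E_6$ and $A^{-1}\Z^6=E_6^*$. Then either $\tr N\ge12$, or
\[
N=I+2\pi,
\]
where $\pi$ is the orthogonal projection onto the plane spanned by a tritangent triple.
\end{proposition}

\begin{proof}
The integer $\tr N$ is even, and it is at least $10$ by Proposition \ref{prop:gap}. Assume that it equals $10$. The operator $N$ is self-adjoint. For $y\in\mathcal W$, the number $\ip{Ny,y}=A'[Ay]$ is a positive even integer, so
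\[
k(y)\coloneqq\tfrac12\ip{Ny,y}-1
\]
is a nonnegative integer. By \eqref{eq:moments}, with the cubic identity polarized,
\[
\sum_{y\in\mathcal W}k(y)=3\tr N-27=3\qquad\text{and}\qquad\sum_{y\in\mathcal W}k(y)\,y=0.
\]
Three vectors of equal length with sum zero are distinct. Hence $k$ is the indicator function of a tritangent triple $\{y_1,y_2,y_3\}$.

Let $\pi$ be the projection onto the span of this triple, so that $2|\pi v|^2=\sum_j\ip{y_j,v}^2$. For $y\in\mathcal W$ outside the triple, the numbers $\ip{y_j,y}$ have sum zero, so they are $-\frac23,\frac13,\frac13$ in some order. Thus $\ip{(I+2\pi)y,y}$ equals $4$ on the triple and $2$ on the rest of $\mathcal W$. These are also the values of $\ip{Ny,y}$. Since $E_6^*$ is perfect, $N=I+2\pi$.
\end{proof}

\section{The densest isodual lattice}\label{sec:isodual}

We now prove the upper bound together with its equality case.

\begin{theorem}\label{thm:isodual}
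Let $Q$ be a positive definite $6\times6$ matrix satisfying \eqref{eq:isodual}, with minimum at least $m_0$. Then its minimum equals $m_0$. Moreover, there is a Gram matrix $A$ of $E_6$ such that $UAU^TA=I+2\pi$, with $\pi$ as in Proposition \ref{prop:E6pair}, and
\begin{equation}\label{eq:Q0}
Q[v]=A[v-\pi v]+\frac1{\sqrt3}A[\pi v].
\end{equation}
In particular, the lattice of $Q$ is isometric to $\Lambda_0$.
\end{theorem}

The last assertion follows from the others, because $\Lambda_0$ satisfies the hypothesis and all tritangent triples are equivalent. The proof has two steps. We first show that almost all the weight in Lemma \ref{lem:decomp} lies on two perfect forms, and then that all of it does.

\subsection{Concentration on a dual pair}

Fix $U\in\GL_6(\Z)$ and define
\[
B(P,P')\coloneqq\tr(P\,UP'U^T).
\]
This bilinear form need not be symmetric. It is nonnegative on pairs of positive semidefinite matrices.

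The map $P'\mapsto UP'U^T$ permutes the perfect forms of each type. For $P$ of type $E_6$ or $E_6^*$, define $\tau P$ by
\[
U(\tau P)U^T=\tfrac38P^{-1}.
\]
Then $\tau$ is a permutation of these forms that exchanges the two types. By Proposition \ref{prop:gap}, perfect forms satisfy
\begin{equation}\label{eq:gap}
B(P,\tau P)=\tfrac94,\qquad B(P,P')\ge\tfrac52\quad\text{in all other cases}.
\end{equation}

Partition the perfect forms into \defn{blocks}, namely the orbits of $\tau$ and the singletons of the other five types. Consider a block $\{P_+,P_-\}$ with two elements, where $P_+$ has type $E_6$. Set $A=2P_+$, $A'=UAU^T$, and $N=A'A$. Then $P_-=\frac34(A')^{-1}$ and $UP_-U^T=\frac34A^{-1}$, so
\begin{equation}\label{eq:diag}
B(P_+,P_+)=\tfrac14\tr N,\qquad B(P_-,P_-)=\tfrac9{16}\tr N^{-1}.
\end{equation}
We call the block \defn{special} if $\tr N=10$. By Proposition \ref{prop:E6pair}, the eigenvalues of $N$ are then $1,1,1,1,3,3$, and the two numbers in \eqref{eq:diag} are $5/2$ and $21/8$.

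Let $R\in\mathcal R$, and choose weights $w_P$ as in Lemma \ref{lem:decomp}. For a block $O$, put
\[
w_O\coloneqq\sum_{P\in O}w_P,\qquad
\Delta_O\coloneqq\sum_{P,P'\in O}w_Pw_{P'}\big(\tfrac52-B(P,P')\big).
\]
By \eqref{eq:gap},
\begin{equation}\label{eq:blocks}
\tfrac52-B(R,R)\le\sum_O\Delta_O.
\end{equation}

\begin{lemma}\label{lem:blocks}
If $O$ is not special, then $\Delta_O\le w_O^2/16$. If $O$ is special, with weights $tw_O$ on $P_+$ and $(1-t)w_O$ on $P_-$, then
\[
\Delta_O=w_O^2\,\Delta(t),\qquad\text{where}\quad\Delta(t)\coloneqq\tfrac1{10}-\tfrac58\big(t-\tfrac35\big)^2.
\]
In particular, $B(R,R)\ge12/5$ for every $R\in\mathcal R$.
\end{lemma}

\begin{proof}
For a singleton, $\Delta_O\le0$. In an orbit with more than two elements, finite or not, the unordered pairs $\{P,\tau P\}$ are distinct, and each contains one form of each type. Hence
\[
\Delta_O\le\tfrac14\sum_{P\in O}w_Pw_{\tau P}\le\tfrac14\big(\tfrac12w_O\big)^2.
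\]
For a two-element block that is not special, $B(P_+,P_+)\ge3$, so
\[
\Delta_O\le w_O^2\big(\tfrac12t(1-t)-\tfrac12t^2\big)\le\tfrac1{16}w_O^2.
\]
For a special block, $\Delta_O=w_O^2\big(\frac12t(1-t)-\frac18(1-t)^2\big)=w_O^2\Delta(t)$. The last claim follows from \eqref{eq:blocks}, since $\Delta_O\le w_O^2/10$ for every block.
\end{proof}

Now let $Q$ be as in Theorem \ref{thm:isodual}. Let $u\le u_0$ be the reciprocal of its minimum, and take $R\coloneqq uQ\in\mathcal R$. By \eqref{eq:isodual}, we have $B(R,R)=6u^2$. The left side of \eqref{eq:blocks} is therefore at least
\[
\Delta_0\coloneqq\tfrac52-6u_0^2=9\sqrt3-\tfrac{31}2=0.08845\ldots.
\]

\begin{lemma}\label{lem:concentration}
There is a special block of weight $1-\gamma$ with $\gamma<1/16$. Its parameter $t$ satisfies
\begin{equation}\label{eq:conc}
\Delta_0\le(1-\gamma)^2\Delta(t)+\tfrac1{10}\gamma^2.
\end{equation}
\end{lemma}

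\begin{proof}
The weights $w_O$ have sum $1$, so some block of positive weight has $\Delta_O\ge\Delta_0w_O$. Since $\Delta_0>1/16$, this block is special, and $w_O\ge10\Delta_0>1/2$. The other blocks contribute at most $\gamma^2/10$ to \eqref{eq:blocks}, which gives \eqref{eq:conc}. It follows that
\[
(1-\gamma)^2+\gamma^2\ge10\Delta_0>\tfrac{113}{128}=\big(\tfrac{15}{16}\big)^2+\big(\tfrac1{16}\big)^2.
\]
The left side is decreasing in $\gamma$ on $[0,1/2]$, so $\gamma<1/16$.
\end{proof}

\subsection{Eliminating the remaining weight}\label{sec:eliminate}

Let $\{P_+,P_-\}$ be the block of Lemma \ref{lem:concentration}, with associated $A$, $N$, and $\pi$. Set
\[
M\coloneqq(1-\gamma)\big(tP_++(1-t)P_-\big),\qquad S\coloneqq R-M.
\]
Then $S\succeq0$. If $\gamma>0$, then $S\succeq\gamma R'$, where $R'\in\mathcal R$ is a convex combination of perfect forms other than $P_\pm$.

We pass to convenient real coordinates. Replacing every form $P$ by $g^TPg$ and $U$ by $g^{-1}Ug^{-T}$, with $g\in\GL_6(\R)$, preserves $B$, equation \eqref{eq:isodual}, and the definition of $\tau$. Choose $g$ so that the right side of \eqref{eq:Q0} becomes the identity matrix and
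\[
V_1\coloneqq\ker\pi,\qquad V_2\coloneqq\operatorname{im}\pi
\]
are spanned by the first four and the last two basis vectors. Write $[a,b]$ for the block matrix $\diag(aI_4,bI_2)$. Then $A=[1,\sqrt3]$ and $N=[1,3]$, so $UAU^T=A$. Consequently,
\[
P_+=\big[\tfrac12,\tfrac{\sqrt3}2\big],\qquad P_-=\big[\tfrac34,\tfrac{\sqrt3}4\big],\qquad UP_\pm U^T=P_\pm.
\]
From $UAU^T=A$ and $UA^{-1}U^T=A^{-1}$ we obtain $UA^2U^{-1}=A^2$. Thus $U$ commutes with $A$. It follows that $U$ is orthogonal and preserves $V_1$ and $V_2$.

In these coordinates $M=[l_1,l_2]$, where
\begin{equation}\label{eq:l}
l_1=(1-\gamma)\frac{3-t}4,\qquad l_2=(1-\gamma)\frac{\sqrt3(1+t)}4,\qquad l_1+\frac{l_2}{\sqrt3}=1-\gamma.
\end{equation}
Let $x_j$ be the average of the diagonal entries of $R$ on $V_j$.

\begin{lemma}\label{lem:sandwich}
For $j=1,2$, we have $l_jx_j\le u^2$ and $l_j\le u\le x_j$. Moreover,
\begin{equation}\label{eq:linear}
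(x_1-u)+\frac{x_2-u}{\sqrt3}\ge\frac\gamma{24}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:isodual}, we have $u^2R^{-1}=URU^T$. Since $U$ is orthogonal and preserves $V_j$, the average diagonal entry of $u^2R^{-1}$ on $V_j$ is also $x_j$. The inequality $R+u^2R^{-1}\succeq2uI$ now gives $x_j\ge u$. From $R\succeq M$ we get $R^{-1}\preceq M^{-1}$, so $l_jx_j\le u^2$. Hence $l_j\le u$.

Consider the linear form
\[
\varphi(P)\coloneqq\tfrac14B(P,P_+)+\tfrac16B(P,P_-)=\tr\big(P\,\big[\tfrac14,\tfrac1{2\sqrt3}\big]\big).
\]
We have $\varphi(P_\pm)=1$. By \eqref{eq:gap}, every other perfect form satisfies $\varphi(P)\ge(\frac14+\frac16)\frac52=\frac{25}{24}$. Therefore
\[
x_1+\frac{x_2}{\sqrt3}=\varphi(R)\ge1+\frac\gamma{24}.
\]
Subtracting $m_0u\le1$ gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isodual}]
Put $s_j\coloneqq u-l_j\ge0$. By \eqref{eq:l},
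\begin{equation}\label{eq:s}
s_1+\frac{s_2}{\sqrt3}=m_0u-1+\gamma\le\gamma.
\end{equation}

Suppose that $\gamma>0$, and let $t_0\coloneqq2\sqrt3-3$. Then $t_0P_++(1-t_0)P_-=u_0I$, so $\Delta(t_0)=\Delta_0$. Since $t_0<3/5$, we have $\Delta(t)\le\Delta_0$ for $t\le t_0$. For such $t$, inequality \eqref{eq:conc} would give $(2-\gamma)\Delta_0\le\gamma/10$, which is false for $\gamma<1/16$. Hence $t>t_0$, and \eqref{eq:l} gives
\begin{equation}\label{eq:lbounds}
\tfrac12(1-\gamma)\le l_1<(1-\gamma)u_0<l_2.
\end{equation}
In particular $0\le s_2\le s_1$. Together with \eqref{eq:s}, this implies
\[
4s_1^2+2s_2^2\le4\Big(s_1+\frac{s_2}{\sqrt3}\Big)^2\le4\gamma^2.
\]
Since $u_0>1/\sqrt3$, inequalities \eqref{eq:linear} and \eqref{eq:lbounds} also give
\[
8l_1(x_1-u)+4l_2(x_2-u)\ge4(1-\gamma)\cdot\frac\gamma{24}.
\]
As $U$ is orthogonal and commutes with $M$, we can compute
\begin{align*}
B(S,S)&=6u^2-2\tr(RM)+\tr(M^2)\\
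&=4s_1^2+2s_2^2-8l_1(x_1-u)-4l_2(x_2-u)\\
&\le4\gamma^2-\tfrac16\gamma(1-\gamma).
\end{align*}
On the other hand, $S\succeq\gamma R'$ and Lemma \ref{lem:blocks} give $B(S,S)\ge\frac{12}5\gamma^2$. The two bounds force $\gamma\ge5/53$, which contradicts $\gamma<1/16$.

Thus $\gamma=0$. By \eqref{eq:s}, we get $s_1=s_2=0$ and $u=u_0$, so $M=u_0I$. Lemma \ref{lem:sandwich} gives $x_1=x_2=u_0$. The positive semidefinite matrix $R-M$ therefore has trace zero, and $R=u_0I$. This means that $Q=I$ in our coordinates, which is \eqref{eq:Q0}.
\end{proof}

\section{The extremal abelian threefold}\label{sec:ppav}

Theorem \ref{thm:isodual} determines the optimal euclidean lattice. A lattice may carry several principal polarizations, so uniqueness of the abelian variety needs a further argument. We obtain it from an automorphism of order four.

\begin{theorem}\label{thm:ppav}
Let $(X,L)$ be a principally polarized complex abelian threefold. Then $m(X,L)\le m_0$, with equality if and only if $(X,L)\cong(X_0,L_0)$.
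\end{theorem}

\begin{proof}
The inequality follows from Theorem \ref{thm:isodual}, and it is attained by Proposition \ref{prop:lattice}. It remains to show that every $(X=V/\Lambda,L)$ attaining it is the Jacobian of $C_0$.

We keep the notation and coordinates of Section \ref{sec:eliminate}, in which $Q=I$. By \eqref{eq:J}, the complex structure is $J=-U$, so $V_1$ and $V_2$ are complex subspaces. The endomorphisms $T\coloneqq-UA$ and $N=I+2\pi$ are given by integer matrices in a basis of $\Lambda$, so they preserve $\Lambda$. The map $T$ acts as $J$ on $V_1$ and as $\sqrt3J$ on $V_2$.

For the inner product $A$, the lattice $\Lambda$ is $E_6$. The intersection $E_6^*\cap V_2$ is the hexagonal lattice spanned by the tritangent triple $y_1,y_2,y_3$. Its dual in $V_2$, which is $\pi\Lambda$, is therefore hexagonal. So is $\Lambda\cap V_2$, which is spanned by the differences $y_j-y_k$.

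On $V_2$ we have $I-T=2\zeta$, where $\zeta$ is a rotation of order six. Since $\zeta$ preserves $\pi\Lambda$ and $2\pi\Lambda\subset\Lambda$, the map
\[
g\coloneqq T+(I-T)\pi
\]
preserves $\Lambda$. It acts as $J$ on $V_1$ and as the identity on $V_2$. Hence $g$ is an automorphism of $(X,L)$ with complex eigenvalues $i,i,1$.

If $(X,L)$ were a product of principally polarized varieties, one factor would be an elliptic curve, giving $m(X,L)\le2/\sqrt3$. An indecomposable principally polarized threefold is a Jacobian \cite{OU}, so $(X,L)=\Jac(C)$ for a smooth curve $C$ of genus $3$. By the precise form of the Torelli theorem \cite[Appendix]{LS}, one of $\pm g$ is induced by an automorphism $h$ of $C$. In suitable coordinates $(x:y:z)$ on the canonical plane, $h$ acts by $z\mapsto\pm iz$ and fixes $x$ and $y$.

The canonical image of $C$ is a smooth conic or a smooth quartic, and its equation is an eigenvector of $h$. The quadratic eigenvectors are $z^kf_{2-k}(x,y)$ with $f_{2-k}$ homogeneous of degree $2-k$, and these are all singular. The only irreducible quartic eigenvectors give
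\[
C:\ z^4=f_4(x,y),
\]
where $f_4$ has four distinct roots by smoothness.

The quotient of $C$ by $h^2$ is the genus-one curve $C':w^2=f_4(x,y)$. The double cover $C\to C'$ is ramified, so the pullback $\Jac(C')\to X$ is injective \cite[Proposition 11.4.3]{BL}. Its image is the identity component of the fixed locus of $g^2$, namely $V_2/(\Lambda\cap V_2)$. This lattice is hexagonal, so $j(C')=0$. The roots of $f_4$ are therefore projectively equivalent to $\infty$ and the roots of $x^3+1$. Thus $C$ has affine equation $z^4=x^3+1$, and $C\cong C_0$.
\end{proof}

Now let $D=\diag(d,d,d)$ with $d\ge2$. Every point of $\mathcal A_D$ has the form $(X,L^d)$ with $L$ principal. Write $X=V/\Lambda$, with the metric of $L^d$. The symplectic dual of $\Lambda$ is $\Gamma=\frac1d\Lambda$, and the \defn{distance} of the code is
\[
\ell\coloneqq\min\{|\mu|:\mu\in\Gamma\setminus\Lambda\}.
\]
Minimal vectors of $\Gamma$ are primitive, so they do not lie in $\Lambda$. The metric of $L^d$ is $d$ times that of $L$, and hence $\ell^2=m(X,L)/d$.

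\begin{corollary}\label{cor:distance}
The maximum of $\ell$ on $\mathcal A_D$ is $\ell_0\coloneqq\sqrt{m_0/d}$. It is attained only at $(X_0,L_0^d)$.
\end{corollary}

\begin{remark}
The curve $C_0$ has $48$ automorphisms. For $d\ge3$, the optimal code therefore has $96$ passive Clifford gates modulo Pauli gates and phases, whereas the code of the Klein quartic has $336$ \cite[Corollary 6.7 and Proposition 6.8]{MR}. Thus, in these types, distance and the number of passive gates are maximized by different codes.
\end{remark}

\section{Optimal robustness}\label{sec:robust}

We turn to the probability of successful decoding. Corollary \ref{cor:distance} shows that near-optimal codes approach $(X_0,L_0^d)$ as the noise tends to zero. The purpose of this section is to prove that the optimum is exactly this point for all small noise.

We recall the setting from \cite[Section 7]{MR}. Let
\[
f(v)=\frac1{(2\pi\sigma^2)^3}e^{-|v|^2/2\sigma^2},\qquad F(v)=\sum_{\lambda\in\Lambda}f(v+\lambda).
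\]
A decoder chooses one point in each fibre of $V/\Lambda\to V/\Gamma$. It succeeds on an error $v$ if it has chosen the class of $v$. A maximum likelihood decoder maximizes $F$ on each fibre. Its success probability is the robustness $\mathscr R_\sigma$, and we set $\mathscr F_\sigma\coloneqq1-\mathscr R_\sigma$.

Let $\Phi$ be the standard normal distribution function, and put
\[
p\coloneqq\Phi(-\ell_0/2\sigma)\sim\frac{2\sigma}{\ell_0\sqrt{2\pi}}\,e^{-\ell_0^2/8\sigma^2}.
\]
By \cite[Theorem 7.6]{MR}, the failure probability of a fixed code is asymptotic to $\Phi(-\ell/2\sigma)$ times the number of shortest vectors of $\Gamma\setminus\Lambda$. Hence
\begin{equation}\label{eq:48}
\mathscr F_\sigma(X_0,L_0^d)\sim48p\qquad\text{as }\sigma\to0.
\end{equation}

\begin{theorem}\label{thm:robust}
For every $d\ge2$ there is $\sigma_0>0$ such that, for all $0<\sigma<\sigma_0$, the point $(X_0,L_0^d)$ is the unique global maximizer of $\mathscr R_\sigma$ on $\mathcal A_D$.
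\end{theorem}

Fix the lattices $\Lambda\subset\Gamma$ of $(X_0,L_0^d)$, and let $\mathcal M$ now denote the $48$ minimal vectors of $\Gamma$. For $K\in\mathfrak p$, let $X_K$ be the code with the same lattices and symplectic form and with inner product $\ip{e^{\sigma^2K}\cdot,\cdot}$. Write $f_K$ and $F_K$ for its densities. The volume form does not change, since $\tr K=0$. The letters $c$ and $C$ denote positive constants independent of $\sigma$ and $K$, and $\sigma$ is always taken small enough.

\subsection{Localization}

\begin{lemma}\label{lem:localize}
There is a constant $K_0$ such that every code in $\mathcal A_D$ with failure probability at most $\mathscr F_\sigma(X_0,L_0^d)$ is isomorphic to some $X_K$ with $\|K\|\le K_0$.
\end{lemma}

\begin{proof}
For any code and any $\mu\in\Gamma\setminus\Lambda$, a decoder fails on at least one of $v$ and $v-\mu$. Hence
\[
2\mathscr F_\sigma\ge\int_V\min\big(f(v),f(v-\mu)\big)\,dv=2\Phi(-|\mu|/2\sigma).
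\]
By \eqref{eq:48}, a code as in the statement satisfies $\Phi(-\ell/2\sigma)\le49p$. The function $e^{a^2/2}\Phi(-a)$ is decreasing, so
\begin{equation}\label{eq:near}
\ell_0^2-\ell^2\le8\sigma^2\log49.
\end{equation}
By Mahler's compactness criterion, the sets $\{\ell\ge c\}$ in $\mathcal A_D$ are compact. Corollary \ref{cor:distance} then shows that the code is given by an inner product $\ip{e^H\cdot,\cdot}$ with $H\in\mathfrak p$, where $\|H\|\to0$ uniformly as $\sigma\to0$. For small $H$, Proposition \ref{prop:local} gives $\ell^2\le\ell_0^2-c\|H\|$. Together with \eqref{eq:near}, this gives $\|H\|\le K_0\sigma^2$.
\end{proof}

From now on, $\|K\|\le K_0$. In this range,
\begin{equation}\label{eq:compare}
e^{-C|v|^2}f_0(v)\le f_K(v)\le e^{C|v|^2}f_0(v).
\end{equation}

\subsection{Deforming the code with a fixed decoder}

For $\mu\in\Gamma\setminus\Lambda$, the real-analytic function $F_0(v+\mu)-F_0(v)$ is not identically zero, because every Fourier coefficient of $F_0$ is nonzero. Ties therefore have measure zero. Up to a null set, the maximum likelihood decoder for $K=0$ fails on
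\[
Z\coloneqq\{v\in V:F_0(v+\mu)>F_0(v)\text{ for some }\mu\in\Gamma\}.
\]
This set is invariant under $G$ and under $-1$. The failure probability of the same decoder on the code $X_K$ is
\[
\mathscr E(K)\coloneqq\int_Zf_K(v)\,dv.
\]

\begin{lemma}\label{lem:convex}
We have $\mathscr E(K)\ge\mathscr F_\sigma(X_0,L_0^d)+c\,p\,\|K\|^2$.
\end{lemma}

\begin{proof}
Consider the measure $\nu_\sigma\coloneqq p^{-1}1_Zf_0\,dv$. Its total mass tends to $48$ by \eqref{eq:48}. Let $\mathcal B$ be a small ball centered at $\mu/2$, where $\mu\in\mathcal M$. For almost every $v\in\mathcal B$, one of $v$ and $v-\mu$ lies in $Z$. Since $\mathcal B-\mu=-\mathcal B$, we get
\[
2\nu_\sigma(\mathcal B)=\nu_\sigma(\mathcal B)+\nu_\sigma(-\mathcal B)\ge\frac1p\int_{\mathcal B}\min\big(f_0(v),f_0(v-\mu)\big)\,dv\longrightarrow2.
\]
Thus $\nu_\sigma$ converges weakly to the sum of the unit masses at the points $\mu/2$. Moreover, for each fixed $C$, the integral of $p^{-1}e^{C|v|^2}f_0$ over $\{|v|>\ell_0\}$ tends to zero.

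We have $\mathscr E(K)/p=\int(f_K/f_0)\,d\nu_\sigma$. The function $f_K/f_0$ and its first two derivatives in $K$ are bounded by $Ce^{C|v|^2}$. They converge locally uniformly to $e^{-K[v]/2}$ and its derivatives. It follows that
\[
\frac{\mathscr E(K)}p\longrightarrow\sum_{\mu\in\mathcal M}e^{-K[\mu]/8}
\]
in $C^2$ on the ball $\|K\|\le K_0$. By Proposition \ref{prop:local}, the limit has positive definite Hessian at every point. The function $\mathscr E$ is $G$-invariant, so the same proposition shows that its gradient at $0$ vanishes for every $\sigma$. Taylor's formula gives the result.
\end{proof}

\subsection{Changing the decoder}

It remains to show that adapting the decoder to $X_K$ gains too little to compensate.

\begin{lemma}\label{lem:regret}
We have $\mathscr E(K)-\mathscr F_\sigma(X_K)\le C\sigma^2p\,\|K\|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the Voronoi cell of $\Gamma$ for $K=0$, and put $W\coloneqq\frac32\mathcal V$. The Voronoi cell of $\Lambda$ is $d\mathcal V$, which contains $W$ in its interior. Hence $|v+\lambda|^2-|v|^2\ge c|\lambda|^2$ for $v\in W$ and $\lambda\in\Lambda$. It follows that
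\begin{equation}\label{eq:eta}
F_K(v)=f_K(v)e^{\eta(v,K)}\qquad\text{on }W,
\end{equation}
where $\eta$ and its first derivatives in $(v,K)$ are $O(e^{-c/\sigma^2})$.

We claim that every point maximizing $F_K$ on its fibre has a representative in $W$. Take a representative $v\in d\mathcal V$, and let $v_0\in\mathcal V$ be a shortest vector of $v+\Gamma$. By \eqref{eq:compare},
\[
c\,f_0(v_0)\le F_K(v_0)\le F_K(v)\le Cf_0(v).
\]
Thus $|v|^2\le|v-\xi|^2+C\sigma^2$ for all $\xi\in\Gamma$. This gives $2\ip{v,\xi}\le\frac32|\xi|^2$ for all $\xi\in\Gamma$, which proves the claim.

Where the decoders for $0$ and $K$ disagree, they therefore choose points $v\in W$ and $v-\mu\in W$, with $\mu$ in a fixed finite subset of $\Gamma\setminus\Lambda$. For each such $\mu$, define
\[
h_K(v)\coloneqq\log\frac{F_K(v-\mu)}{F_K(v)},\qquad
Z_\mu\coloneqq\{v\in W\cap(W+\mu):h_0(v)\le0\le h_K(v)\}.
\]
Then
\begin{equation}\label{eq:regret}
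\mathscr E(K)-\mathscr F_\sigma(X_K)\le\sum_\mu\int_{Z_\mu}F_K(v)\big(e^{h_K(v)}-1\big)\,dv.
\end{equation}

By \eqref{eq:eta}, on $W\cap(W+\mu)$ we have
\[
h_K(v)=\sigma^{-2}\ip{e^{\sigma^2K}\mu,\,v-\mu/2}+\eta(v-\mu,K)-\eta(v,K).
\]
Write $v=\mu/2+s\mu/|\mu|+w$ with $w\perp\mu$. Then
\[
h_0=\frac{|\mu|s}{\sigma^2}+o(1),\qquad\partial_sh_0\ge\frac c{\sigma^2},\qquad|h_K-h_0|\le C\|K\|\big(|s|+|w|+\sigma^2\big).
\]
On $Z_\mu$, both $|h_0|$ and $h_K$ are at most $|h_K-h_0|$, which is bounded. Hence $|s|\le C\sigma^2$ there, and both quantities are at most
\[
b(w)\coloneqq C\|K\|\big(|w|+\sigma^2\big).
\]
Since $W\cap(W+\mu)$ is convex, the set of $s$ occurring for a given $w$ has measure at most $C\sigma^2b(w)$. On $Z_\mu$ we also have
\[
F_K(v)\le C\sigma^{-6}e^{-\ell_0^2/8\sigma^2}e^{-|w|^2/2\sigma^2}.
\]
Each integral in \eqref{eq:regret} is therefore at most
\[
C\sigma^{-4}e^{-\ell_0^2/8\sigma^2}\int_{\R^5}b(w)^2e^{-|w|^2/2\sigma^2}\,dw
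\le C\sigma^3e^{-\ell_0^2/8\sigma^2}\|K\|^2\le C\sigma^2p\,\|K\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
By Lemma \ref{lem:localize}, a code at least as robust as $(X_0,L_0^d)$ is some $X_K$ with $\|K\|\le K_0$. Lemmas \ref{lem:convex} and \ref{lem:regret} give
\[
\mathscr F_\sigma(X_K)\ge\mathscr F_\sigma(X_0,L_0^d)+(c-C\sigma^2)\,p\,\|K\|^2.
\]
For small $\sigma$, this forces $K=0$.
\end{proof}

Combining Theorem \ref{thm:robust} with \eqref{eq:48}, the least failure probability of a GKP code of type $(d,d,d)$ satisfies
\[
\min_{\mathcal A_D}\mathscr F_\sigma\sim\frac{96\,\sigma}{\ell_0\sqrt{2\pi}}\exp\Big(-\frac{1+1/\sqrt3}{8d\sigma^2}\Big)\qquad\text{as }\sigma\to0.
\]

\end{document}
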